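\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{que}[theo]{Question}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\SU}{\operatorname{SU}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Mixmaster universes without horizons]{Topologically generic Mixmaster universes have no particle horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1969 Misner proposed that, in a homogeneous universe built on $\SU(2)$, light might cross all of space arbitrarily close to the big bang. Brehm proved that this fails for almost every vacuum solution. We show that universes of the kind Misner wanted do exist, both in vacuum and with a non-stiff perfect fluid. Their initial data form a dense $G_\delta$ set of Hausdorff codimension exactly one. We also estimate the volume of the region in causal contact with an observer, uniformly over all diagonal time-dependent left-invariant metrics on $\SU(2)$.
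\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A question and the main result}
This paper concerns the propagation of light on $\SU(2)$ when a left-invariant metric evolves under Einstein's equations.

Let $e_1,e_2,e_3$ be a basis of $\mathfrak{su}(2)$ with $[e_i,e_j]=e_k$ for cyclic $(i,j,k)$, and let $\omega_i$ be the dual left-invariant forms. A \textbf{Mixmaster} (or Bianchi IX) \textbf{universe} is a solution of Einstein's equations of the form
\begin{equation}\label{e.metric}
-dt^2+\sum_{i=1}^3a_i(t)^2\omega_i^2\qquad\text{on }(0,t_+)\times\SU(2),
\end{equation}
where the time interval is maximal. The cosmological constant is zero. Spacetime is either empty, or filled with a perfect fluid at rest, of density $\varrho>0$ and pressure $(\gamma-1)\varrho$. Here $\gamma\in[1,2)$ is fixed, so dust and radiation are included.

The spacetime \eqref{e.metric} has \textbf{no particle horizons} if the causal past of every event meets every world line $(0,t_+)\times\{y\}$. The isotropic models do not have this property, which is the horizon problem of cosmology. Misner \cite{Mi} introduced the Mixmaster universe in the hope that its oscillations near $t=0$ would remove the horizons.

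\begin{que}\label{q.M}
Is there a Mixmaster universe with no particle horizons? If so, how large is the set of such universes?
\end{que}

Expanding initial data, taken up to a common change of scale, form a manifold $\X$. Its dimension is $d=4$ in vacuum and $d=5$ with a fluid. Our answer is the following.

\begin{theo}\label{thM}
The initial data whose development has no particle horizons form a dense $G_\delta$ subset of $\X$. The intersection of this set with any nonempty open subset of $\X$ has Hausdorff dimension $d-1$.
\end{theo}

The proof has a geometric part and a dynamical part. Both are expressed through the integrals
\[
L_i(t)=\int_0^t\frac{dt'}{a_i(t')}\in(0,\infty],\qquad i=1,2,3.
\]
Whether $L_i(t)$ is finite does not depend on $t$. Let $\mathcal C(t)$ be the set of $y\in\SU(2)$ for which the causal pasts of $(t,e)$ and $(t,y)$ intersect, and let $\mu_0$ be the Haar probability measure.

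\begin{theo}\label{thV}
There are absolute constants $0<c\le C<\infty$ such that, for any positive continuous functions $a_1,a_2,a_3$ and any $t$,
\[
c\le\frac{\mu_0(\mathcal C(t))}{\ell_1\ell_2(\ell_3+\ell_1\ell_2)}\le C,
\]
where $\ell_1\ge\ell_2\ge\ell_3$ are the numbers $\min\{1,L_i(t)\}$ in decreasing order. Moreover, \eqref{e.metric} has no particle horizons if and only if at least two of the $L_i$ are infinite.
\end{theo}

\begin{theo}\label{thL}
For Mixmaster universes the following hold.
\begin{enumerate}
\item The set $\{L_1=L_2=L_3=\infty\}$ is a dense $G_\delta$ subset of $\X$.
\item It has Hausdorff dimension at least $d-1$ in every nonempty open set.
\item The set $\{L_1+L_2+L_3=\infty\}$ has Hausdorff dimension at most $d-1$.
\end{enumerate}
\end{theo}

Theorem \ref{thV} comes from the work of Eldredge, Gordina and Saloff-Coste \cite{EGS}. They estimate left-invariant balls in $\SU(2)$ without any curvature bound, by following products of one-parameter subgroups through a Euclidean, a Heisenberg and a collapsed regime. Their constants survive every degeneration of the metric, which is what one needs near a singularity. We compare the whole past light cone with a ball of the single left-invariant metric in which $e_i$ has length $1/L_i(t)$. Question \ref{q.M} then asks whether the collapsed regime, in which a closed one-parameter subgroup can be traversed at negligible cost, can be reached again and again in two different directions.

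\subsection{Measure, or category}
The heuristic picture of Belinskii, Khalatnikov and Lifshitz \cite{BKL} describes a solution near $t=0$ as a chain of Kasner epochs, separated by bounces and governed by a continued fraction. Misner observed that light can circle the universe in one direction during a sufficiently long series of bounces. It was soon argued that such series are too improbable to remove horizons \cite{DLN}. Ringstr\"om \cite{R1,R2} proved that, apart from lower-dimensional families, solutions oscillate and approach the Mixmaster attractor. His theorem gives no rate and does not decide the horizon problem; see the survey \cite{HU}. Solutions following prescribed Kasner chains were constructed in \cite{Be,LHWG,RT,BD}, under conditions which limit the length of the series.

The closest earlier result is due to Brehm \cite{Br}. He proved that all three integrals $L_i$ are finite for Lebesgue almost every vacuum solution. This leaves open whether the exceptional set contains anything besides the Taub--NUT solutions, for which exactly one $L_i$ is infinite. It also leaves open what happens in the sense of Baire category. Neither question originates with us, and we know of no earlier proof that a Mixmaster universe without particle horizons exists.

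Theorem \ref{thM} shows that measure and category give opposite answers. In particular, the causal decoupling of distant points, which is part of the picture in \cite{BKL}, does not hold on any nonempty open set of Mixmaster data. For Bianchi IX, Theorem \ref{thL}(3) improves Brehm's null set to a set of codimension one, which is sharp, and extends his theorem to fluids. We do not treat Bianchi VIII or tilted fluids.

The dynamical argument compares two rates. In logarithmic time $T$, nearby solutions separate by a factor of only $e^{o(T)}$. On the other hand, at suitable times the continued fraction algorithm describes the solution with an error $e^{-cT}$ (Section \ref{s.Kasner}). A small change of the initial data can therefore move the Kasner parameter to a rational number whose algorithm the solution follows to the end (Section \ref{s.Bounce}). If the last steps of the algorithm are chosen correctly, light then circles the universe many times (Section \ref{s.After}).

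\section{Preliminaries}

Throughout, $i,j,k$ are distinct indices in $\{1,2,3\}$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Balls in $\SU(2)$}
We use the following result from \cite[Theorems 1.2 and 1.3]{EGS}.

\begin{theo}\label{t.EGS}
Consider the left-invariant metric for which $e_1,e_2,e_3$ are orthogonal, and let $b_1\le b_2\le b_3$ be their lengths in increasing order. Up to absolute multiplicative constants, the $\mu_0$-measure of a ball of radius $r$ is
\[
\begin{cases}
r^3/(b_1b_2b_3), & r\le b_1b_2/b_3,\\
r^4/(b_1b_2)^2, & b_1b_2/b_3\le r\le b_1,\\
r^2/b_2^2, & b_1\le r\le b_2,\\
1, & r\ge b_2.
\end{cases}
\]
In particular these metrics are volume doubling with an absolute constant.
\end{theo}

\subsection{The Einstein equations}
Define a time $\tau$, increasing towards the singularity, by $d\tau=-dt/(a_1a_2a_3)$. A prime denotes $d/d\tau$. Set
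\[
A_i=a_i^2,\qquad D_i=a_ja_k,\qquad P_i=-D_i'/D_i,\qquad S=P_1+P_2+P_3 .
\]
Set also $M=4\varrho A_1A_2A_3$ and $\beta=1-\gamma/2\in(0,1/2]$. In vacuum $M=0$, and we put $\beta=1/2$. Finally let
\[
Q(y)=y_1^2+y_2^2+y_3^2-2(y_1y_2+y_2y_3+y_3y_1).
\]
In units where the Einstein tensor equals the stress-energy tensor, the field equations are
\begin{equation}\label{e.ode}
\begin{gathered}
A_i'=A_i(P_i-P_j-P_k),\qquad M'=-\beta SM,\\
P_i'=-A_i^2+A_i(A_j+A_k)-\beta M/2,
\end{gathered}
\end{equation}
together with the constraint
\begin{equation}\label{e.con}
Q(P)+Q(A)+M=0 .
\end{equation}
These are the equations of \cite{BKL}, written in first-order form much as in \cite{RT}. They are invariant under permutations of the indices. Note that $|dt|/a_i=D_i\,d\tau$.

We shall need a few identities adapted to the first axis. Put
\[
G=P_2+P_3-P_1,\qquad E=\sqrt{(P_2-P_3)^2+(A_2-A_3)^2}.
\]
From \eqref{e.ode} we get $(E^2/2)'=A_1(P_2-P_3)(A_2-A_3)-P_1(A_2-A_3)^2$. Together with \eqref{e.ode} and \eqref{e.con}, this gives
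\begin{gather}
A_1'=-GA_1,\qquad G'=A_1^2-(A_2-A_3)^2-\beta M/2,\label{e.G}\\
|E'|\le(A_1+|P_1|)E,\label{e.E}\\
P_1(2G+P_1)=E^2+A_1^2-2A_1(A_2+A_3)+M.\label{e.P1}
\end{gather}

\subsection{The state space and the attractor}
The universe expands when $S>0$. In that case put
\[
n_i=A_i/S,\qquad p_i=P_i/S,\qquad m=M/S^2,\qquad ds=S\,d\tau,
\]
and let a dot denote $d/ds$. With $\phi=Q(n)+3\beta m/2$, we have $\dot S=-\phi S$ and
\begin{equation}\label{e.norm}
\begin{gathered}
\dot n_i=(2p_i-1+\phi)n_i,\qquad \dot m=(2\phi-\beta)m,\\
\dot p_i=-n_i(n_i-n_j-n_k)-\beta m/2+\phi p_i .
\end{gathered}
\end{equation}
The constraint says that $p$ lies on the circle
\begin{equation}\label{e.circle}
\Gamma(n,m)=\bigl\{p:\ p_1+p_2+p_3=1,\ \ 2\bigl|p-(\tfrac13,\tfrac13,\tfrac13)\bigr|^2=\tfrac13-Q(n)-m\bigr\}.
\end{equation}
Up to affine changes of the variables and of time, this is the system of Wainwright and Hsu \cite{WH}.

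\begin{notation}
The state space $\X$ consists of all $(n,p,m)$ with $n_1,n_2,n_3>0$ and $p\in\Gamma(n,m)$, where $m=0$ in vacuum and $m>0$ with a fluid. Let $\xi\in\R^{d-1}$ have the components $\log n_i$ and, with a fluid, also $\log m$. We measure distances in $\X$ by $|\Delta\xi|+|\Delta p|$, and write $B(x,r)$ for the balls. We put $v=|n|^2+m$.
\end{notation}

The flow $\Phi_s$ of \eqref{e.norm} on $\X$ exists for all $s\ge0$, and $s\to\infty$ corresponds to $t\downarrow0$; see \cite{R2}. Thus
\begin{equation}\label{e.L}
L_i(x)=\int_0^\infty\sqrt{n_jn_k}\,ds
\end{equation}
is a lower semicontinuous function of $x\in\X$.

The points with $n=0$, $m=0$ and $p\in\Gamma(0,0)$ are equilibria. They represent the Kasner solutions with exponents $1-2p_i$. Such a point is \textbf{non-flat} if all $p_i$ are positive. In that case one of the numbers $2p_i-1$ is positive and the other two are negative.

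\begin{theo}[Ringstr\"om \cite{R1,R2}]\label{t.R}
Outside a countable union of $C^1$ submanifolds of $\X$ of dimension less than $d$, every orbit satisfies
\[
m+n_1n_2+n_2n_3+n_3n_1\longrightarrow0\qquad\text{as }s\to\infty,
\]
and accumulates at a non-flat Kasner point as $s\to\infty$.
\end{theo}

We call $x\in\X$ \textbf{regular} if its orbit has these two properties. By \eqref{e.circle}, a regular orbit is bounded and satisfies $|n|^2\le1/3+o(1)$.

\section{Light cones}

A causal curve can be written as $t'\mapsto(t',g(t'))$, where $g^{-1}dg/dt'=\sum u_ie_i$ and $\sum a_i^2u_i^2\le1$. For $0<t_0<t$, let $\mathcal R(t_0,t)$ be the set of values $g(t_0)$ over all such curves with $g(t)=e$. Since a curve may stay at rest, this set increases as $t_0$ decreases. By left invariance, $\mathcal C(t)$ is the increasing union of the sets $\mathcal R(t_0,t)\mathcal R(t_0,t)^{-1}$.

\begin{proof}[Proof of Theorem \ref{thV}]
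By monotone convergence it suffices to estimate $\mu_0(\mathcal R\mathcal R^{-1})$ for $\mathcal R=\mathcal R(t_0,t)$, with the integrals $L_i$ taken over $[t_0,t]$.

For the upper bound, give $e_i$ the length $1/L_i$. In this fixed metric the spatial projection of a causal curve has length at most $\sum_iL_i^{-1}\int|u_i|\le3$. So $\mathcal R\mathcal R^{-1}$ lies in the closed ball of radius $6$. By Theorem \ref{t.EGS}, this ball has measure comparable to that of the unit ball. In each of the four regimes, the latter is comparable to $\ell_1\ell_2(\ell_3+\ell_1\ell_2)$.

For the lower bound we share out the time by the moving-knife rule of fair division. Go backwards from $t$ until some $\int dt'/a_i$ reaches $L_i/3$, and assign this interval to the index $i$. Repeat from there with the two remaining indices, and assign what is left to the last one. Each index receives at least a third of its integral. Hence, with $K_l=\{\exp(\theta e_l):|\theta|\le L_l/3\}$, there is an ordering $(i,j,k)$ for which
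\[
\mathcal R\supset K_iK_jK_k,\qquad \mathcal R\mathcal R^{-1}\supset K_iK_jK_kK_jK_i .
\]
The last product contains $K_iK_jK_k$, $K_iK_jK_i$, $K_iK_kK_i$ and $K_jK_kK_j$. The Cardan and Euler coordinates
\[
e^{\theta_1e_i}e^{\theta_2e_j}e^{\theta_3e_k}\qquad\text{and}\qquad e^{\theta_1e_i}e^{\theta_2e_j}e^{\theta_3e_i}
\]
are injective on $(0,1/3)^3$. Their Jacobians are constant multiples of $\cos\theta_2$ and $\sin\theta_2$, respectively. Integrating them gives the lower bounds $c\,\ell_1\ell_2\ell_3$ and $c\,\ell_1^2\ell_2^2$.

We turn to the last assertion, with the integrals again taken from $0$. If at most one $L_i$ is infinite, then $\ell_2\to0$ as $t\downarrow0$. So $\mu_0(\mathcal C(t))\to0$. Since $\mathcal C(t)$ contains every $\mathcal R(t_0,t)$, there are particle horizons. Now suppose $L_i=L_j=\infty$. Below any $t$ we find three consecutive intervals on which $1/a_i$, $1/a_j$ and $1/a_i$, in this order, have integral $2\pi$. Every element of $\SU(2)$ has Euler coordinates in $[-2\pi,2\pi]^3$. Therefore $\mathcal R(t_0,t)=\SU(2)$ for some $t_0>0$.
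\end{proof}

\section{Kasner regime}\label{s.Kasner}

A regular orbit spends almost all of its time close to Kasner points. There the motion in the coordinates $(\xi,p)$ is nearly free, so neighbouring orbits separate slowly. In this section $x$ is regular, and constants may depend on $x$.

\begin{lem}\label{l.avg}
Along the orbit of $x$ we have $\int_0^Tv\,ds=o(T)$. Consequently
\[
S=e^{o(s)},\qquad n_1n_2n_3=e^{-s+o(s)},\qquad m\le e^{-\beta s+o(s)} .
\]
Moreover, for each $c>0$ and all large $s$, the interval $[s,(1+c)s]$ contains an integer $T$ with $v(T)\le1/100$.
\end{lem}

\begin{proof}
Any weak limit of time averages along the orbit is an invariant probability measure on its compact limit set. Consider a point of this set with $n_i>0$. Along its orbit $n_j=n_k=m=0$, and $p_i\le2/3$ by \eqref{e.circle}. Thus $\dot p_i=-(1-p_i)n_i^2<0$, and the point is not recurrent. By Poincar\'e recurrence the measure is carried by $\{v=0\}$, which proves the first claim.

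The three estimates follow by integrating the logarithmic derivatives, since $|\phi|\le Cv$. The last claim follows from the first and from $|\dot v|\le Cv$.
\end{proof}

The vanishing of Lyapunov exponents in logarithmic time has long been observed numerically; see for example \cite{FM}. We need the following precise version.

\begin{lem}\label{l.Lip}
Let $0<\eps<1$. For all large $T$, the map $\Phi_{-T}$ is defined on $B(\Phi_Tx,e^{-2\eps T})$ and is bi-Lipschitz there with constant $e^{\eps T}$.
\end{lem}

\begin{proof}
Within distance $1$ of $\Phi_sx$ in $(\xi,p)$-space, the functions $n_ln_{l'}$ and $m$ and their $\xi$-derivatives are bounded by $Cv(s)$, where $v(s)$ is evaluated on the orbit of $x$. So the difference of two solutions in this neighbourhood satisfies
\[
|\Delta\dot\xi|\le2|\Delta p|+Cv|\Delta\xi|,\qquad |\Delta\dot p|\le Cv\,(|\Delta\xi|+|\Delta p|).
\]
Put $\lambda=\eps/4$ and $\Theta=\lambda|\Delta\xi|+|\Delta p|$. Then $|\dot\Theta|\le(2\lambda+Cv/\lambda)\Theta$. By Lemma \ref{l.avg}, the distances at any two times in $[0,T]$ differ by a factor of at most $\lambda^{-1}e^{2\lambda T+o(T)}\le e^{\eps T}$.

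Apply this first with the orbit of $x$ as one of the two solutions. It shows that backward solutions from the stated ball stay within $e^{-\eps T}<1$ of that orbit on $[0,T]$. The estimate then applies to any two of them.
\end{proof}

\begin{lem}\label{l.times}
There are arbitrarily large $T$ such that $v(T)\le1/100$ and two of the numbers $n_l(T)$ are at most $e^{-T/5}$.
\end{lem}

\begin{proof}
It suffices to find arbitrarily large $s$ at which two of the $n_l$ are at most $e^{-s/4}$. Indeed, as $|\dot\xi|\le C$, these two remain below $e^{-T/5}$ for $T\in[s,(1+c)s]$, and Lemma \ref{l.avg} provides $T$.

By Lemma \ref{l.avg}, the three closed sets $\{s:n_l(s)\le e^{-s/4}\}$ cover a half-line. Suppose that they are eventually disjoint. Then one of them, say the third, contains a half-line. It follows that
\[
\dot P_3=S\bigl(n_3(n_1+n_2-n_3)-\beta m/2\bigr)=O(e^{-cs}),
\]
so $P_3$ converges at an exponential rate. At the times when the orbit approaches its non-flat Kasner point $p^*$, we have $P_3\ge cS=e^{o(s)}$. Hence the limit of $P_3$ is positive. Since $p_3$ is bounded, $S$ is bounded away from zero, and so $\int_0^T\phi\,ds$ is bounded above.

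Now $\phi=(n_1-n_2)^2+O(e^{-cs})$. Thus $(n_1-n_2)^2$ is integrable, and being Lipschitz it tends to zero. As $n_1n_2\to0$, we conclude that $n\to0$.

Start from a late time at which $p$ is very close to $p^*$. While $p$ stays in a small fixed neighbourhood of $p^*$, each $\dot n_l/n_l$ has a fixed sign and is bounded away from zero. On that time interval $\int|n|^2\le C\sup|n|^2=o(1)$, and also $\int m=o(1)$. Since $|\dot p|\le Cv$, the point $p$ never leaves the neighbourhood. But then one $n_l$ grows exponentially for all time, a contradiction.
\end{proof}

\section{Bounce regime}\label{s.Bounce}

Suppose for a moment that $A_j=A_k=M=0$. Then $P_j$ and $P_k$ are constant, while $\sqrt{P_i}$ falls from $\sqrt{P_j}+\sqrt{P_k}$ to $|\sqrt{P_j}-\sqrt{P_k}|$. This is the bounce rule of \cite{BKL}, in the form of the subtractive Euclidean algorithm. We now follow a complete run of this algorithm with errors. In this section and the next, constants depend only on $\beta$.

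\begin{defin}
A \textbf{marked pair} $(i;w_j,w_k)$ consists of an index $i$, the mark, and positive numbers attached to the other two indices. If $w_j>w_k$, its successor is $(j;w_i,w_k)$ with $w_i=w_j-w_k$. A marked pair of coprime integers is \textbf{admissible} if its sequence of successors ends with
\begin{equation}\label{e.end}
(3;\,w_1=2,\,w_2=3)\to(2;\,w_1=2,\,w_3=1)\to(1;\,w_2=1,\,w_3=1).
\end{equation}
Its \textbf{height} is $q=w_j+w_k$.
\end{defin}

\begin{lem}\label{l.adm}
Let $J\subset(0,1)$ be a sufficiently short interval and let $i$ be any index. There is an admissible pair $(i;w_j,w_k)$ of height $q\in[1/|J|,C/|J|]$ such that $w_j/q$ lies in the middle third of $J$.
\end{lem}

\begin{proof}
Choose a prime $q_0\in[20/|J|,40/|J|]$. Choose integers with $u_j+u_k=q_0$ such that $u_j/q_0$ is within $1/q_0$ of the midpoint of $J$. The algorithm takes $(i;u_j,u_k)$ to some $(l;1,1)$. Thus $u=W(1,1)$ for a non-negative integer matrix $W$ of determinant $\pm1$. For every positive vector $b$, the same steps take $(i;Wb)$ to $(l;b)$.

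The three pairs
\[
(1;\,w_2=3,\,w_3=5),\qquad(2;\,w_1=2,\,w_3=5),\qquad(3;\,w_1=2,\,w_2=3)
\]
are admissible. Let $(l;b)$ be the one with mark $l$, and put $w=Wb$. Then $w$ is admissible, $q_0\le q\le5q_0$, and $|\det(u,w)|\le3$. Hence $|w_j/q-u_j/q_0|\le3/q_0^2$.
\end{proof}

\begin{notation}
Fix an admissible pair $w^0=(i;w_j,w_k)$ of large height $q$, with successors $w^1,\dots,w^N$. Then $N\le q$, and $N\to\infty$ with $q$. Let $W_r$ be the non-negative integer matrix that undoes the steps from $w^r$ to $w^N$. For $|\sigma|\le1/q$ set
\[
w^r(\sigma)=W_r(1+\sigma,1-\sigma),\qquad \eta=q^{-2}.
\]
These pairs undergo the same steps as the $w^r$, and their entries are at least $1-1/q$. We write $z_l=\sqrt{P_l}$. Here and in Section \ref{s.After}, the symbol $o(\cdot)$ refers to $q\to\infty$.
\end{notation}

\begin{pro}\label{p.bounce}
Let $q$ be large and $|\sigma|\le1/q$. Suppose that a solution of \eqref{e.ode}--\eqref{e.con} satisfies at $\tau=0$
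\begin{equation}\label{e.start}
(z_j,z_k)=w^0(\sigma),\qquad \max\{A_j,A_k,D_1,D_2,D_3,\sqrt M\}<\eta .
\end{equation}
Then there is a first time $\tau_*>0$ at which $\min_lP_l=1/2$. At that time
\begin{gather}
P_1=\tfrac12,\qquad P_1'<0,\qquad A_1^2=\tfrac74+O(1/q),\qquad M\le\eta^2,\label{e.star1}\\
z_2=1+\sigma+O(q^{-2}),\qquad z_3=1-\sigma+O(q^{-2}).\label{e.star2}
\end{gather}
Moreover, $\delta=\max\{A_2(\tau_*),A_3(\tau_*)\}$ satisfies
\begin{equation}\label{e.star3}
\delta\le q^{-4},\qquad D_1(\tau_*)\ge\delta^{7/4}.
\end{equation}
\end{pro}

\begin{proof}
We work on the interval where $\min_lP_l\ge1/2$. There $D_l\le\eta e^{-\tau/2}$ and $M\le\eta^2e^{-\beta\tau}$, so
\begin{equation}\label{e.err}
P_l'=-A_l^2+f_l,\qquad\text{where}\quad\sup|f_l|+\int|f_l|\,d\tau=O(\eta^2).
\end{equation}
For any labelling of the indices, at times when $A_j,A_k\le\eta$, the constraint reads
\begin{equation}\label{e.round}
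(P_i-P_j-P_k)^2+A_i^2=4P_jP_k+O(\eta^2).
\end{equation}
It implies $P_i\ge(z_j-z_k)^2-O(\eta^2)$. By \eqref{e.start} this applies at $\tau=0$, and shows that $\min_lP_l(0)>1/2$.

\emph{Step 1: bounces.} A bounce with mark $i$ is a maximal interval on which $A_i\ge\eta$. During it, $A_j=D_k^2/A_i\le D_k$, and likewise $A_k\le D_j$. By \eqref{e.err}, $z_j$ and $z_k$ change by $O(\eta^2)$. Also $\int A_i^2$ is bounded, so the bounce cannot last forever with $P_i\ge1/2$. If it ends, then at its end $A_i=\eta$ and $P_i\le P_j+P_k$, and \eqref{e.round} gives
\begin{equation}\label{e.out}
P_i=(z_j-z_k)^2+O(\eta^2).
\end{equation}
If $z_j$, $z_k$ and $|z_j-z_k|$ are at least $0.9$, then \eqref{e.round} keeps $P_i$ above $1/2$. So the bounce does end, with $z_i=|z_j-z_k|+O(\eta^2)$.

\emph{Step 2: free flights.} Suppose that at some time all $A_l\le\eta$ and $z_j=z_i+z_k+O(\eta^2)$, with $0.9\le z_i,z_k\le2q$. Up to errors $O(q\eta^2)$, the logarithmic derivatives of $A_j,A_i,A_k$ are $2z_iz_k$, $-2z_jz_k$, $-2z_iz_j$. As long as each $P_l$ has changed by less than $1/10$, the first exceeds $1$ and the others are below $-1$. Then $\int|A|^2=O(\eta^2)$ until $A_j$ reaches $\eta$, and by \eqref{e.err} each $P_l$ changes by only $O(\eta^2)$. Hence $A_j$ does reach $\eta$, and a bounce with mark $j$ begins.

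\emph{Step 3: iteration.} Number the bounces so that bounce $r$ is to correspond to $w^r$. If $A_i(0)\ge\eta$, we start inside bounce $0$. Otherwise \eqref{e.round} shows that $z_i(0)$ equals $z_j+z_k$ or $|z_j-z_k|$, up to $O(\eta^2)$. We then start in the flight before bounce $0$ or before bounce $1$.

Put $z^0=w^0(\sigma)$. For $r\ge1$ let $z^r$ be the pair of unmarked $z$'s at the start of bounce $r$. As long as $r<N$ and $|z^r-w^r(\sigma)|\le1/100$, Steps 1 and 2 show that the next bounce has the mark of $w^{r+1}$, and that
\[
z^{r+1}=W_{r+1}W_r^{-1}z^r+O(\eta^2).
\]
For $r'\le r$, the matrix $W_{r'}W_r^{-1}$ is non-negative and takes $w^r$ to $w^{r'}$. So its entries are at most $q$. Its determinant is $\pm1$, so the entries of its inverse are also bounded by $q$. By induction,
\[
|z^r-w^r(\sigma)|\le Cq^2\eta^2=Cq^{-2},\qquad 0\le r\le N .
\]

Bounce $N$ has mark $1$, and during it $z_2,z_3=1+O(1/q)$. By \eqref{e.out} it cannot end while $P_1\ge1/2$. Therefore $P_1$ reaches $1/2$ during this bounce, and this defines $\tau_*$. Now \eqref{e.star2} is proved, and \eqref{e.star1} follows from \eqref{e.round} and \eqref{e.err}. Also $\delta\le\eta^2/A_1\le q^{-4}$.

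\emph{Step 4: the last three bounces.} By \eqref{e.end}, their marks are $3,2,1$. In each of them, whenever $P_i=P_j+P_k$ for the mark $i$, equation \eqref{e.round} shows that $A_i$ is comparable to $1$. At such a time $(P_i-P_j-P_k)'<0$, so there is exactly one such time per bounce. Call it $\tau_3$ in bounce $N-2$ and $\tau_2$ in bounce $N-1$. Solving \eqref{e.round} for the marked $P_i$, we obtain
\[
P=\begin{cases}(4,9,1)+O(|A|^2+1/q)&\text{on }[\tau_3,\tau_2],\\ (4,1,1)+O(|A|^2+1/q)&\text{on }[\tau_2,\tau_*].\end{cases}
\]
On the part of the last bounce where $P_1\le P_2+P_3$, this holds simply because $A_1\ge1$. By \eqref{e.err}, $\int_{\tau_3}^{\tau_*}|A|^2\le S(\tau_3)+O(\eta^2)=O(1)$.

Let $y_l=-\log D_l\ge\log(1/\eta)$. Then
\[
y'=P,\qquad \log A_i=y_i-y_j-y_k .
\]
Put $Y=(y_1+y_2+y_3)(\tau_*)$. We have $Y\to\infty$ with $q$, and $\tau_*-\tau_3\le Y$. The equalities in the rest of this proof hold up to $o(Y)$.

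Since $A_3(\tau_3)$ is comparable to $1$, we can write $y(\tau_3)=(a,b,a+b)$ with $a,b\ge0$. The relation $y_2=y_1+y_3$ at $\tau_2$ gives $\tau_2-\tau_3=a/2$. The relation $y_1=y_2+y_3$ at $\tau_*$ then gives $\tau_*-\tau_2=b+3a/2$. Therefore
\[
y(\tau_*)=(9a+4b,\ 6a+2b,\ 3a+2b),\qquad \log(1/\delta)=6a+4b\ge Y/3 .
\]
It follows that $y_1(\tau_*)\le(3/2+o(1))\log(1/\delta)$, which completes the proof of \eqref{e.star3}.
\end{proof}

\section{After the last bounce}\label{s.After}

If $P_2=P_3$ at time $\tau_*$, then $P_1$ falls to the order of $\delta^2$, and $D_1$ stays nearly constant for a time of order $\delta^{-2}$. This is the mechanism noticed by Misner; the corresponding quotient $D_1/\delta^2$ also governs the estimates in \cite{Br}. The purpose of the ending \eqref{e.end} was to make this quotient large.

\begin{lem}\label{l.era}
In Proposition \ref{p.bounce}, assume in addition that $P_2(\tau_*)=P_3(\tau_*)$. Then $\int_{\tau\ge\tau_*}D_1\,d\tau\ge cq$.
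\end{lem}

\begin{proof}
Shift time so that $\tau_*=0$. Initially $G=3/2+o(1)$, $A_1\le2$, $E\le\delta$ and $D_1\le\delta$. Consider the largest initial subinterval of $[0,e^{-12}\delta^{-2}]$ on which
\begin{equation}\label{e.boot}
G\ge1,\qquad P_1\ge-\tfrac14,\qquad\int_0^\tau|P_1|\le3 .
\end{equation}
On it $S=G+2P_1\ge1/2$. So \eqref{e.ode}, \eqref{e.G} and \eqref{e.E} give
\[
A_1\le2e^{-\tau},\qquad M\le\eta^2e^{-\beta\tau/2},\qquad E\le e^5\delta,\qquad A_2+A_3\le E+2D_1\le C\delta .
\]
Since $2G+P_1\ge1$, identity \eqref{e.P1} yields $P_1\ge-C\delta$ and
\[
\int_0^\tau|P_1|\le\int_0^\tau\bigl(E^2+A_1^2+C\delta A_1+M\bigr)\le e^{-2}+2+o(1).
\]
By \eqref{e.G}, $3/2-e^{-2}-o(1)\le G\le4$. Thus the solution stays bounded, and all the inequalities in \eqref{e.boot} are strict. They therefore hold on the whole of $[0,e^{-12}\delta^{-2}]$. There $D_1\ge e^{-3}\delta^{7/4}$ by \eqref{e.star3}, and the integral is at least $e^{-15}\delta^{-1/4}\ge e^{-15}q$.
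\end{proof}

We now return to the normalized variables.

\begin{pro}\label{p.arc}
Let $h>0$ be sufficiently small. Suppose that $|n|^2+m\le1/20$, and that $m$ and two of the numbers $n_1,n_2,n_3>0$ are at most $h^{20}$. Then, for each index $l$, every arc of $\Gamma(n,m)$ of length $h$ contains a point $p$ with $L_l(n,p,m)>1/h$.
\end{pro}

\begin{proof}
By symmetry we may take $l=1$. Let $n_j,n_k\le h^{20}$. By \eqref{e.circle}, the radius of $\Gamma(n,m)$ lies between $1/3$ and $1/\sqrt6+O(h^{20})$. So on this circle $p_j,p_k\ge-Ch^{20}$ and $p_j+p_k\ge1/4$.

Consider $f=p_j/(p_j+p_k)$, whose level sets are lines. An arc of length $h$ does not lie within $ch^2$ of any line. Hence the values of $f$ on our arc contain a subinterval of $(0,1)$ of length $ch^2$. Where $0<f<1$, it is a Lipschitz increasing function of
\[
\tilde f=\frac{\sqrt{p_j}}{\sqrt{p_j}+\sqrt{p_k}} .
\]
So the values of $\tilde f$ contain an interval $J\subset(0,1)$ of length $ch^2$, with a smaller $c$.

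Take the admissible pair $(i;w_j,w_k)$ of Lemma \ref{l.adm}. Its height $q$ is comparable to $h^{-2}$. The ratio $w_j^0(\sigma)/(w_j^0(\sigma)+w_k^0(\sigma))$ is strictly monotone in $\sigma$ and varies by $O(q^{-3})$, because $\det W_0=\pm1$. It therefore stays in $J$. Consequently there is a subarc, with continuous functions $\sigma\in[-1/q,1/q]$ and $S>0$ on it, such that
\[
\bigl(\sqrt{Sp_j},\sqrt{Sp_k}\bigr)=w^0(\sigma),
\]
and $\sigma$ takes the values $-1/q$ and $1/q$ at the two ends.

We have $S\le Cq^2\le Ch^{-4}$. For the data $(A,P,M)=(Sn,Sp,S^2m)$, the maximum in \eqref{e.start} is thus at most $Ch^6<\eta$. So Proposition \ref{p.bounce} applies along the subarc. The time $\tau_*$ is continuous there, since it is a first crossing and is transversal. By \eqref{e.star2}, $(z_2-z_3)(\tau_*)=2\sigma+O(q^{-2})$ has opposite signs at the two ends. It therefore vanishes at some point of the subarc. At that point Lemma \ref{l.era} gives $L_1\ge cq>1/h$.
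\end{proof}

\section{Combining the regimes}

From now on $\kappa=\beta/100$. We write $\mathcal H^a_\infty$ for the $a$-dimensional Hausdorff content. By \eqref{e.L}, the sets
\[
U_{l,\Lambda}=\{x\in\X:L_l(x)>\Lambda\},\qquad l=1,2,3,\quad\Lambda\in\mathbb N,
\]
are open.

\begin{pro}\label{p.content}
For every regular $x$ and all $l,\Lambda$, there are arbitrarily small $r>0$ such that
\[
\mathcal H^{d-1}_\infty\bigl(U_{l,\Lambda}\cap B(x,r)\bigr)\ge r^d .
\]
\end{pro}

\begin{proof}
Take a large $T$ from Lemma \ref{l.times}, and put $h=e^{-\kappa T}$. Then $h^{20}=e^{-\beta T/5}$. By Lemmas \ref{l.avg} and \ref{l.times}, every $\xi$ with $|\xi-\xi(T)|\le h$ satisfies the hypotheses of Proposition \ref{p.arc}. The corresponding circle passes within $Ch$ of $p(T)$. If $1/h>\Lambda$, it follows that the set
\[
Z=U_{l,\Lambda}\cap B(\Phi_Tx,Ch)
\]
has a $\xi$-projection containing a ball of radius $h$ in $\R^{d-1}$. Hence $\mathcal H_\infty^{d-1}(Z)\ge ch^{d-1}$.

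Apply Lemma \ref{l.Lip} with $\eps=\kappa/20$, and let $r=Che^{\eps T}$. Flowing backwards can only increase $L_l$, so $\Phi_{-T}Z\subset U_{l,\Lambda}\cap B(x,r)$. The content of this set is at least $c(he^{-\eps T})^{d-1}$. For large $T$ this exceeds $r^d$, because $21(d-1)<19d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thL}(1)]
Regular points are dense by Theorem \ref{t.R}. By Proposition \ref{p.content}, each open set $U_{l,\Lambda}$ is dense. Their intersection is $\{L_1=L_2=L_3=\infty\}$, and Baire's theorem applies.
\end{proof}

\section{Dimension bounds}

\subsection{The lower bound}
For a dyadic cube $I\subset\R^d$, let $|I|$ be its side length. We use the following consequence of Falconer's theory of large intersections \cite[Theorems A and B]{Fa}.

\begin{theo}\label{t.F}
Let $0<a_0\le d$ and let $U_1,U_2,\dots$ be open subsets of $\R^d$. Suppose that, for all $0<a<a_0$, all $\nu$ and all dyadic cubes $I$, every cover of $U_\nu\cap I$ by dyadic cubes $I_\alpha$ satisfies $\sum|I_\alpha|^a\ge|I|^a$. Then $\bigcap_\nu U_\nu$ has Hausdorff dimension at least $a_0$.
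\end{theo}

The way we check the hypothesis is a form of the mass transference principle; compare \cite{BV,KR}.

\begin{proof}[Proof of Theorem \ref{thL}(2)]
Identify a coordinate ball inside the given open set with $\R^d$ by a diffeomorphism. Let $U$ be the image of one of the sets $U_{l,\Lambda}$, and let $0<a<d-1$. By Theorem \ref{t.R} and Proposition \ref{p.content},
\begin{equation}\label{e.dens}
\limsup_{r\to0}\,r^{-d}\,\mathcal H^a_\infty(U\cap B(x,r))>0\qquad\text{for almost every }x\in\R^d .
\end{equation}

Suppose that $U\cap I$ has a dyadic cover with $\sum|I_\alpha|^a<|I|^a$. Then $\sum|I_\alpha|^d<|I|^d$, so $F=I\setminus\bigcup I_\alpha$ has positive Lebesgue measure. Let $\mu$ be the finite atomic measure that puts mass $|I_\alpha|^a$ at the centre of each $I_\alpha$. Almost every $x\in F$ is interior to $I$, is a density point of $F$, and satisfies $\mu(B(x,r))=o(r^d)$.

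For such $x$ and small $r$, every $I_\alpha$ meeting $B(x,r)$ has diameter at most $r$. Otherwise it would occupy a fixed proportion of $B(x,2r)$. Thus
\[
\mathcal H^a_\infty(U\cap B(x,r))\le C\mu(B(x,2r))=o(r^d),
\]
contrary to \eqref{e.dens}. Theorem \ref{t.F} now applies with $a_0=d-1$.
\end{proof}

\subsection{The upper bound}
We first show that $L_1$ can diverge only if the orbit comes exponentially close to the rotationally symmetric states. Put
\[
\rho=E/S=\sqrt{(p_2-p_3)^2+(n_2-n_3)^2}.
\]

\begin{lem}\label{l.finite}
If $x$ is regular and $\rho\ge e^{-\kappa s}$ for all large $s$, then $L_1(x)<\infty$.
\end{lem}

\begin{proof}
For large $s$ we have $n_2+n_3\le1$. Dividing \eqref{e.P1} by $S^2$ gives
\[
2p_1\ge p_1(2-3p_1)\ge\rho^2-2n_1 .
\]
Hence $P_1+A_1\ge S\rho^2/2>0$. By \eqref{e.ode}, the $s$-derivative of $P_1+A_1$ is $O(S(n_1+m))$, while $\dot D_1=-p_1D_1$. Therefore
\[
\frac d{ds}\,\frac{D_1}{P_1+A_1}=-\sqrt{n_2n_3}+O\bigl(\rho^{-4}\sqrt{n_2n_3}\,(n_1+m)\bigr).
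\]
By Lemma \ref{l.avg},
\[
\sqrt{n_2n_3}\,(n_1+m)\le C\bigl(\sqrt{n_1n_2n_3}+m\bigr)\le e^{-\beta s+o(s)} .
\]
Since $4\kappa<\beta$, the error term is integrable. As $D_1/(P_1+A_1)$ is positive, $\sqrt{n_2n_3}$ is integrable too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thL}(3)]
By Theorem \ref{t.R} and symmetry, it suffices to consider regular $x$ with $L_1(x)=\infty$. Fix $0<\eps<\kappa/8$. For an integer $T$ put $h_T=e^{-\kappa T/2}$. Let $Z_T$ be the set of regular $x$ for which the conclusion of Lemma \ref{l.Lip} holds at time $T$ and
\[
v(T)\le1/100,\qquad |p_2(T)-p_3(T)|\le h_T,\qquad|\xi(T)|\le T^2 .
\]

We claim that each $x$ under consideration lies in infinitely many $Z_T$. By Lemma \ref{l.finite}, $\rho(s)<e^{-\kappa s}$ for arbitrarily large $s$. By \eqref{e.E}, $|\dot\rho|\le C\rho$ along the orbit. So $\rho(T)\le h_T$ for $T\in[s,(1+c)s]$. The claim now follows from Lemmas \ref{l.avg} and \ref{l.Lip} and from $|\dot\xi|\le C$.

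Divide $\{|\xi|\le T^2\}$ into cubes of side $h_T$. Where $v\le1/100$, the radius of the circle \eqref{e.circle} is bounded below and varies by $O(h_T)$ over a cube. The line $p_2=p_3$ passes through its centre. So over each cube, the points of $\Phi_TZ_T$ have $p$ within $Ch_T$ of one of two values. By Lemma \ref{l.Lip}, for large $T$ the set $Z_T$ is covered by $CT^{2d}h_T^{1-d}$ sets of diameter at most $Ch_Te^{\eps T}$.

Given $a>d-1$, we can choose $\eps$ so small that
\[
\sum_TT^{2d}\,h_T^{1-d}\,(h_Te^{\eps T})^a<\infty .
\]
Then $\limsup_TZ_T$ has $a$-dimensional Hausdorff measure zero.
\end{proof}

\section{Consequences for horizons}

\begin{proof}[Proof of Theorem \ref{thM}]
By Theorem \ref{thV}, the data with no particle horizons are those for which the middle one of $L_1,L_2,L_3$ is infinite. The middle value is lower semicontinuous, so this is a $G_\delta$ set. It contains $\{L_1=L_2=L_3=\infty\}$ and is contained in $\{L_1+L_2+L_3=\infty\}$. Its density and its dimension now follow from Theorem \ref{thL}.
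\end{proof}

The two notions of genericity can be compared directly.

\begin{cor}
In vacuum, and for each $\gamma\in[1,2)$, the following hold.
\begin{enumerate}
\item For a dense $G_\delta$ set of initial data, the causal past of every event contains a whole slab $(0,t_0]\times\SU(2)$.
\item Outside a set of initial data of Hausdorff codimension one, and hence almost everywhere, $\mathcal C(t)$ shrinks to $\{e\}$ as $t\downarrow0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use Theorem \ref{thL}(1) and the equality $\mathcal R(t_0,t)=\SU(2)$ from the proof of Theorem \ref{thV}. For (2), note that in the metric making $e_1,e_2,e_3$ orthonormal, $\mathcal C(t)$ lies within distance $2\sum_iL_i(t)$ of $e$. By Theorem \ref{thL}(3), this distance tends to zero outside a set of dimension $d-1$.
\end{proof}

\end{document}
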